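# Exact Likelihood Inference for ARFIMA Processes at Any Order of Differencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact likelihood of the $m$-th differences of an ARFIMA series is known to be continuous in the memory parameter $d$ below $\bar d=m+1/2$. We show that it is analytic, and that the likelihoods for different $m$ are partial sums of one series. We then find the limit distribution of the maximizer over the whole half-line $d<\bar d$, allowing non-Gaussian errors and an order $m$ that grows with the sample size $n$. Overdifferencing loses no information asymptotically if and only if $m=o(n)$, and we compute the loss when $m/n\to\rho$. For ARFIMA$(0,d,0)$ processes, $d$ remains estimable if and only if $n-m\gg n^{2/3}$. In particular, differencing $\lceil\log n\rceil$ times gives an asymptotically normal estimator that attains the Gaussian efficiency bound for every real $d$, assuming only finite variance.

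*Subject classification:* 62M10

## 1 Introduction

The ARFIMA$(p,d,q)$ model (Hosking, 1981) describes slowly decaying correlations and stochastic trends in a series $y_1,\dots,y_n$ through

$$\phi(B)(1-B)^d(y_t-\mu_t)=\sigma\theta(B)\varepsilon_t. \tag{1}$$

Here $B$ is the backward shift, and the $\varepsilon_t$ are i.i.d. with mean $0$ and variance $1$. The polynomials $\phi$ and $\theta$ have degrees at most $p$ and $q$, equal $1$ at the origin, and have no roots in the closed unit disc. Equation (1) means that, for each integer $m\ge0$ with $d<m+1/2$,

$$(1-B)^m(y_t-\mu_t)=\sigma\psi(B)\varepsilon_t,\qquad \psi(\zeta)=(1-\zeta)^{m-d}\theta(\zeta)/\phi(\zeta).$$

Griffin, Samorodnitsky and Matteson (2020) propose fixing an upper bound $\bar d$, differencing accordingly, and maximizing the exact Gaussian likelihood $l_{\bar d}$ of the differences over all $d<\bar d$. Their theorem states that $l_{\bar d}$ is continuous. Their simulations suggest that a few unnecessary differences cost little, and they choose $\bar d$ by a stepwise rule that keeps it small. They leave the theory for non-Gaussian errors open.

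The available theory for this estimator requires Gaussian data, a fixed $m$ and a compact parameter set. Under those conditions, asymptotic normality is due to Dahlhaus (1989) for long memory and to Lieberman, Rosemarin and Rousseau (2012) for the whole stationary range. Cohen et al. (2013) and Takabatake, Yu and Zhang (2025) add local asymptotic normality and efficiency, the latter with a jointly estimated mean. Chong and Mies (2025) treat Gaussian arrays, but under power-law bounds whose exponents do not depend on $n$.

Non-Gaussian results under long memory concern approximate likelihoods (Giraitis and Surgailis, 1990; Hualde and Robinson, 2011; Bardet and Tchabo Mbienkeu, 2023). Norlyk (2026) treats the exact likelihood of non-Gaussian series with short memory.

This paper removes the restrictions to Gaussian errors, fixed $m$ and a compact range for $d$, and determines the cost of overdifferencing. Our starting point is a linear transformation of the data that does not depend on $m$. It turns the covariance matrix into the moment matrix of a Student-type weight, and each further difference deletes one row and one column.

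Several tools are borrowed. The change of variables is the one that links the circular Jacobi and Cauchy random matrix ensembles (see Forrester, Li and Trinh, 2020). The limit measure in (5) was found for the former by Bourgade, Nikeghbali and Rouault (2009). Lemma B.2 uses ideas of Kuijlaars and Van Assche (1999) and Simon (2009), and the use of a difference operator in Lemma D.1 follows Borodin and Olshanski (2007).

Section 2 states the results, first for finite samples and then for large samples, and draws the consequences for choosing $\bar d$. Section 3 describes what remains open. The proofs are in the Appendix.

## 2 Methodology

### 2.1 Relating the Likelihoods for Different Upper Bounds

Let $\bar d=m+1/2$ and $N=n-m\ge2$. Write $\beta$ for the ARMA coefficients and $\vartheta=(d,\beta)$. We let $\beta$ range over a compact set $\mathcal B$ on which the root conditions hold. We take $\mu_t$ to be a polynomial of degree less than $m$, so that differencing removes it. Section E of the Appendix covers degree $m$, where the differences have an unknown mean.

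Put $\zeta=e^{i\lambda}$ and $v=\cot(\lambda/2)$ for $0<\lambda<2\pi$. The function $g_\beta=|\theta(\zeta)/\phi(\zeta)|^2$ is even in $v$, and it is bounded away from $0$ and $\infty$ uniformly on $\mathcal B$. Define

$$w_\alpha=(1+v^2)^{-\alpha},\qquad W_\vartheta=w_{n-d}\,g_\beta,\qquad \tau^2=4^{n-1-d}\sigma^2/\pi .$$

Let $R_k$ be the monic orthogonal polynomials of $W_\vartheta(v)\,dv$, with squared norms $\gamma_k$. Finally, set

$$u_k=(-1)^{\lfloor k/2\rfloor}(1-B)^{n-1-k}(1+B)^ky_n,\qquad U\Big(\sum c_kv^k\Big)=\sum c_ku_k .$$

None of these objects depends on $m$.

**Theorem 2.1.**

(a) *For all $d<\bar d$, with a constant $C_N$ depending only on $N$,*

$$l_{\bar d}(\vartheta,\sigma)=C_N-\frac12\sum_{k=0}^{N-1}\Big\{\log(\tau^2\gamma_k)+\frac{U(R_k)^2}{\tau^2\gamma_k}\Big\}. \tag{2}$$

*This function is real analytic in $(d,\beta,\sigma)$.*

(b) *Suppose that $u_{N-1}\neq0$ and $(u_0,\dots,u_{N-2})\ne0$. Let $l_{\bar d}(\vartheta)$ be the log-likelihood with $\sigma$ profiled out. Then, uniformly on $\mathcal B$,*

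$$l_{\bar d}(\vartheta)=\tfrac12\log(\bar d-d)+O(1)\quad(d\uparrow\bar d),\qquad l_{\bar d}(\vartheta)=-\tfrac{N(N-1)}4\log|d|+O(1)\quad(d\to-\infty).$$

*In particular, the maximum over $(-\infty,\bar d)\times\mathcal B$ is attained.*

When $p=q=0$, the $R_k$ are the Romanovski, or pseudo-Jacobi, polynomials (Koekoek, Lesky and Swarttouw, 2010, Section 9.9). With $\alpha=n-d$, they satisfy $R_{k+1}=vR_k-b_k^2R_{k-1}$, where for $1\le k<\alpha-1/2$,

$$b_k^2=\frac{\gamma_k}{\gamma_{k-1}}=\frac{k(2\alpha-k)}{4(\alpha-k)^2-1},\qquad 1+4b_k^2=\frac{4\alpha^2-1}{4(\alpha-k)^2-1}. \tag{3}$$

This holds for real $\alpha$, because $\gamma_k/\gamma_{k-1}$ is rational in $\alpha$. The coefficient $b_k$ increases with $k$ and decreases with $\alpha$.

### 2.2 Estimation for Fixed or Growing $\bar d$

We make the following assumptions on the true value $\vartheta_0=(d_0,\beta_0)$ and on $m=m_n$.

- **(A1)** $\beta_0$ is interior to $\mathcal B$. The polynomials $\phi_0$ and $\theta_0$ have no common root, and at least one of them has full degree.
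- **(A2)** $d_0$ lies in a bounded set and may vary with $n$. It satisfies $d_0\le\bar d-\delta$ for a fixed $\delta\in(0,1)$.
- **(A3)** $N\to\infty$ and $m/n\to\rho\in[0,1]$.

Let $\hat\vartheta$ maximize $l_{\bar d}(\vartheta)$ over all of $(-\infty,\bar d)\times\mathcal B$. The spectral score is

$$G(\lambda)=\nabla_\vartheta\log\{|1-\zeta|^{-2d}g_\beta\}\big|_{\vartheta_0}. \tag{4}$$

For $\rho<1$, define

$$\omega_\rho(\lambda)=\Big(1-\frac{\rho^2}{\sin^2(\lambda/2)}\Big)_+^{1/2}, \tag{5}$$

and let $\bar G_\rho$ be the $\omega_\rho$-weighted average of $G$. Set

$$\mathcal I_\rho=\frac1{4\pi}\int_0^{2\pi}(G-\bar G_\rho)(G-\bar G_\rho)'\,\omega_\rho\,d\lambda,\qquad \mathcal J_\rho=\int_0^1\varphi(t)\varphi(t)'\,dt,$$

where

$$\varphi(t)=\frac1{2\pi}\int_0^{2\pi}(G-\bar G_\rho)\,\mathbb 1\{4t(1-t)\sin^2(\lambda/2)\ge\rho^2\}\,d\lambda .$$

Since $\int G\,d\lambda=0$, the matrix $\mathcal I_0$ is the usual Fisher information, and $\mathcal J_0=0$.

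**Theorem 2.2.** *Assume (A1)–(A3) with $\rho<1$. With probability tending to one, $\hat\vartheta$ exists and is unique. It is consistent, and $-n^{-1}\nabla^2l_{\bar d}(\hat\vartheta)\to\mathcal I_\rho$ in probability. Moreover:*

(a) *If $k_4=\mathbb E\varepsilon_t^4-3$ is finite, then*

$$\sqrt n(\hat\vartheta-\vartheta_0)\Rightarrow\mathcal N\Big(0,\ \mathcal I_\rho^{-1}+\tfrac{k_4}4\,\mathcal I_\rho^{-1}\mathcal J_\rho\mathcal I_\rho^{-1}\Big).$$

(b) *Suppose that either $m=o(\sqrt n/\log n)$, or $m=o(n)$ and $\mathbb E\varepsilon_t^4<\infty$. With $\hat G_j$ the Fourier coefficients of $G$,*

$$\sqrt n(\hat\vartheta-\vartheta_0)=\frac{\mathcal I_0^{-1}}{\sqrt n}\sum_{1\le s<t\le n}\hat G_{t-s}\,\varepsilon_s\varepsilon_t+o_P(1)\Rightarrow\mathcal N(0,\mathcal I_0^{-1}). \tag{6}$$

(c) *If $\rho>0$ and $\mathbb E\varepsilon_t^4=\infty$, then $\sqrt n\,|\hat\vartheta-\vartheta_0|\to\infty$ in probability.*

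The next theorem covers the case in which almost all observations are differenced away.

**Theorem 2.3.** *Let $p=q=0$ and $m/n\to1$.*

(a) *Under (A2), (A3) and $\mathbb E\varepsilon_t^4<\infty$,*

$$\sqrt{\frac{(n-m)^3}{8n^2}}\;(\hat d-d_0)\Rightarrow\mathcal N(0,1).$$

(b) *If the errors are Gaussian, $\sigma$ is unknown and $\liminf(n-m)/n^{2/3}<\infty$, then no estimator of $d$ based on the $m$-th differences is consistent.*

### 2.3 Choice of the Upper Bound

By (5), differencing $m$ times erases the frequencies below $2\arcsin(m/n)$ and discounts the others. For $\rho>0$,

$$\mathcal I_0-\mathcal I_\rho\succeq\frac1{4\pi}\int GG'(1-\omega_\rho)\,d\lambda\succ0 .$$

For Gaussian errors, $n\mathcal I_\rho$ is asymptotically the information about $\vartheta$ in the differenced data when $\sigma$ is unknown; see (D.1). The loss therefore lies in the data, and it is negligible exactly when $m=o(n)$.

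It follows that $\bar d$ need not be chosen adaptively. With $m=\lceil\log n\rceil$, assumption (A2) eventually holds for every real $d_0$, and every polynomial trend is eventually removed. Then (6) holds under finite variance alone. Wald intervals based on the observed information have asymptotically correct coverage, uniformly over bounded sets of $d_0$, including the half-integers.

The leading term of (6) does not involve $m$. For fixed $d_0$, it therefore also applies to any data-dependent order $\hat m=O_P(1)$ with $P(\hat m+1/2>d_0)\to1$.

The fourth moment cannot be dropped for general $m=o(n)$. If it is infinite, a diagonal argument applied to Theorem 2.2(c) as $\rho\downarrow0$ gives a sequence $m=o(n)$ for which (6) fails.

## 3 Conclusion

We have strengthened continuity of the overdifferenced likelihood to analyticity, and obtained its limit theory on the whole half-line $d<\bar d$. For ARFIMA$(0,d,0)$ processes with finite fourth moments, the theory covers every order with $n-m\to\infty$. It has two sharp thresholds: $m=o(n)$ for efficiency, and $n-m\gg n^{2/3}$ for consistency.

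Some questions remain. We do not treat $p+q>0$ when $m/n\to1$, and we keep the ARMA roots away from the unit circle. We have not shown that the range $m=o(\sqrt n/\log n)$ is the largest possible under finite variance. We have also not analyzed the stopping rule of Griffin et al. (2020), or the numerical stability of (2).

# Appendix

Throughout, $c$ and $C$ denote positive constants that do not depend on $n$ or $m$, and $\alpha=n-d$. The constraint $d<\bar d$ becomes $\alpha>N-1/2$, and we call such values admissible.

## A Analyticity of $l_{\bar d}$

*Proof of Theorem 2.1.* We use the identities

$$\frac{1+\zeta}{1-\zeta}=iv,\qquad |1-\zeta|^2=\frac4{1+v^2},\qquad \frac{|d\lambda|}{2\pi}=\frac{|dv|}{\pi(1+v^2)}.$$

For $k<N$, the variable $u_k$ is obtained from the $m$-th differences by the filter $(-1)^{\lfloor k/2\rfloor}(1-\zeta)^{N-1-k}(1+\zeta)^k$. This filter equals $(1-\zeta)^{N-1}v^k$ for even $k$, and $i$ times that for odd $k$. Since odd moments of $W_\vartheta$ vanish,

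$$\operatorname{Cov}(u_j,u_k)=\tau^2H_{jk},\qquad H_{jk}=\int v^{j+k}W_\vartheta\,dv\qquad(0\le j,k<N).$$

The $N$ filters form a basis of the polynomials in $\zeta$ of degree less than $N$. Hence $u=(u_0,\dots,u_{N-1})'$ is an invertible linear image of the differenced data, and the map is free of parameters. Gram–Schmidt orthogonalization gives (2).

By dominated convergence, $H$ is holomorphic in a complex neighborhood of each admissible $\vartheta$. It is positive definite at real points, which proves (a).

For (b), the profile log-likelihood is $-\frac12\log\det H-\frac N2\log u'H^{-1}u$ plus a constant. As $d\uparrow\bar d$, only the last diagonal entry of $H$ diverges, and it has order $(\bar d-d)^{-1}$. So $\det H$ has that order, while $u'H^{-1}u$ tends to a positive limit.

As $\alpha\to\infty$, we have $\alpha^{(j+k+1)/2}H_{jk}\to g_\beta|_{v=0}\int x^{j+k}e^{-x^2}dx$, and the limit matrix is positive definite. Therefore $\det H\asymp\alpha^{-N^2/2}$ and $u'H^{-1}u\asymp\alpha^{N-1/2}$. ∎

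## B Estimates for Orthogonal Polynomials

Let $\mathcal P_N$ be the space of polynomials in $v$ of degree less than $N$. For an even positive weight $W$ with $\mathcal P_N\subset L^2(W)$, we use the following notation.

- $\hat R_k$ are the orthonormal polynomials of $W$.
- $P$ is the orthogonal projection of $L^2(W)$ onto $\mathcal P_N$.
- $A^W(F)$ is the matrix $(\int F\hat R_j\hat R_kW)_{j,k<N}$, which represents $PFP$.
- $\mu^W$ is the probability measure $N^{-1}\sum_{k<N}\hat R_k^2W\,dv$.
- $\|X\|_r=(N^{-1}\operatorname{tr}|X|^r)^{1/r}$ is the normalized Schatten norm.

We have $N^{-1}\operatorname{tr}A^W(F)=\int F\,d\mu^W$. For real $F$, positive $h$ and $r\ge1$, Jensen's inequality in an eigenbasis gives

$$\|A^W(F)\|_r^r\le\int|F|^rd\mu^W,\qquad N^{-1}\log\det A^W(h)\ge\int\log h\,d\mu^W. \tag{B.1}$$

If $V=A^W(h)$, the columns of $V^{-1/2}$ define an orthonormal basis for the weight $Wh$. In that basis,

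$$A^{Wh}(F)=V^{-1/2}A^W(hF)V^{-1/2},\qquad A^{Wh}(1/h)=V^{-1}. \tag{B.2}$$

Finally, $\sum_{k<N}\hat R_k(v)^2=\max_{Y\in\mathcal P_N}Y(v)^2/\int Y^2W$. Hence

$$C^{-1}\le g\le C\quad\Longrightarrow\quad\mu^{Wg}\le C^2\mu^W. \tag{B.3}$$

For a real polynomial $Y\neq0$, put

$$L_\alpha(Y)=-\partial_\alpha\log\int Y^2w_\alpha=\frac{\int\log(1+v^2)\,Y^2w_\alpha}{\int Y^2w_\alpha}.$$

**Lemma B.1.**

(a) *If $Y\in\mathcal P_r$ and $r<\alpha-1/2$, then $\int v^2Y^2w_\alpha\le4b_r^2\int Y^2w_\alpha$ and $L_\alpha(Y)\le\log(1+4b_r^2)$.*

(b) *Let $Y=v^JZ$ with $Z$ even of degree at most $r\le J$, and let $J+r<\alpha-1/2$. Then*

$$L_\alpha(Y)\ge-\log\{1-(\sqrt J-\sqrt{r/2})^2/\alpha\}.$$

(c) *There are $c,C>0$, depending only on $\delta$, such that $\int(1+v^2)^{c\alpha/N}d\mu^{w_\alpha}\le C$ whenever $N\ge3$ and $\alpha\ge N-1/2+\delta$.*

*Proof.* (a) This follows from $v\hat R_k=b_{k+1}\hat R_{k+1}+b_k\hat R_{k-1}$, the monotonicity of $b_k$, and Jensen's inequality.

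(b) Let $\tilde w=v^{2J}w_\alpha$. Normalize so that $\int Z^2\tilde w=1$, and put $\chi=\int v^2(1+v^2)^{-1}Z^2\tilde w$.

The operator $Z\mapsto-\tilde w^{-1}\{(1+v^2)\tilde wZ'\}'$ is symmetric on the even polynomials of degree at most $r$. It is triangular in the basis $v^k$, with diagonal entries $k(2\alpha-2J-k-1)\le2\alpha r$. Hence $\int(1+v^2)Z'^2\tilde w\le2\alpha r$.

The identity $\int(vZ^2\tilde w)'=0$ and the Cauchy–Schwarz inequality give

$$2\alpha\chi=2J+1+2\int vZZ'\tilde w\ge2J-2\sqrt{2\alpha r\chi}.$$

All boundary terms vanish because $J+r<\alpha-1/2$. Thus $\sqrt{\alpha\chi}\ge\sqrt J-\sqrt{r/2}$. Jensen's inequality gives $L_\alpha(Y)\ge-\log(1-\chi)$.

(c) We first show that $L_\alpha(Y)\le C\log N$ for all $Y\in\mathcal P_N$. For $Y\in\mathcal P_{N-1}$ this follows from (a). Since $\partial_\alpha R_{N-1}$ has lower degree than $R_{N-1}$, formula (3) gives

$$L_\alpha(R_{N-1})=-\partial_\alpha\log\gamma_{N-1}\le L_\alpha(1)+\sum_{k=1}^{N-1}\frac4{2\alpha-2k-1}\le C\log N .$$

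A general $Y$ is an orthogonal sum $Y_1+Y_2$ of polynomials of these two kinds, and $Y^2\le2Y_1^2+2Y_2^2$.

Now put $x=c\alpha/N$ with $c$ small, and write

$$\int(1+v^2)^x\hat R_k^2w_\alpha=\exp\int_{\alpha-x}^\alpha L_{\alpha'}(\hat R_k)\,d\alpha' .$$

If $\alpha\ge3N$, part (a) with $r=N$ bounds the integrand by $CN/\alpha$, so the expression is bounded.

If $\alpha<3N$, then $x\le3c\le\delta/2$. For $k\le N-2$, part (a) with $r=k+1$ bounds the expression by $\{CN/(N-1-k)\}^{6c}$. For $k=N-1$, it is at most $N^{Cc}$ by the first paragraph. The average of these bounds over $k$ is bounded when $c$ is small. ∎

For $\kappa\in[0,1]$, let $\nu=\nu_\kappa$ be the image of Lebesgue measure on $(0,1)^2$ under the map

$$(x,x')\mapsto\frac{\sqrt{x(2-\kappa x)}}{1-\kappa x}\cos(\pi x').$$

**Lemma B.2.** *Let $N\to\infty$, $\alpha>N-1/2$ and $\kappa_n\sim N/\alpha\to\kappa$. Put $\tilde v=v/\sqrt{\kappa_n}$. Let $W=w_\alpha g_n$, where $g_n$ is even and $C^{-1}\le g_n\le C$.*

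(a) *The law of $\tilde v$ under $\mu^W$ converges weakly to $\nu_\kappa$.*

(b) *Let $F_n$ be continuous functions of $\tilde v$ that converge locally uniformly to $F$, with $\sup_n\int|F_n|^4d\mu^W<\infty$. Then $\|(1-P)F_nP\|_2\to0$ and $\|A^W(F_n)\|_2^2\to\int|F|^2d\nu$.*

*Proof.* First let $g_n=1$, and fix $\eta>0$. By (3), uniformly for $x=k/N\le1-\eta$,

$$\frac{4b_k^2}{\kappa_n}-\frac{x(2-\kappa x)}{(1-\kappa x)^2}\to0 .$$

By the recurrence, the $j$-th moment of $\tilde v$ under $\hat R_k^2w_\alpha$ is a sum over closed nearest-neighbor paths of length $j$ from $k$. Each path contributes a product of $j$ factors $b_i/\sqrt{\kappa_n}$ with $|i-k|\le j$. Averaging over $k\le(1-\eta)N$, these moments converge to those of the bounded variable obtained by restricting to $x<1-\eta$ in the definition of $\nu$. The remaining indices carry mass at most $\eta+o(1)$. This proves (a) for $g_n=1$. By (B.3), $\tilde v$ is tight under $\mu^W$ in general.

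Next consider any $W$ as in the statement. The bounded functions $F$ with $\|(1-P)FP\|_2\to0$ form a uniformly closed algebra, because

$$(1-P)F_1F_2P=(1-P)F_1PF_2P+(1-P)F_1(1-P)F_2P .$$

This algebra contains $F=(\tilde v\pm i)^{-1}$. Indeed, $FY\in\mathcal P_N$ whenever $Y\in\mathcal P_N$ vanishes at the pole of $F$, so $(1-P)FP$ has rank at most one. By the Stone–Weierstrass theorem, the algebra contains $C_0(\mathbb R)$. Since $\|FP\|_2^2=\int|F|^2d\mu^W$, tightness and uniform integrability give the first claim in (b).

Now let $A=A^{w_\alpha}$ and $F\in C_0(\mathbb R)$. We have just shown that $\|A(g_nF)-A(g_n)A(F)\|_2\to0$. Since $A(g_n)^{-1}$ is bounded in operator norm, (B.2) gives

$$\int F\,d\mu^W=N^{-1}\operatorname{tr}\{A(g_n)^{-1}A(g_nF)\}=\int F\,d\mu^{w_\alpha}+o(1).$$

This proves (a). The last claim follows from $\|PF_nP\|_2^2=\|F_nP\|_2^2-\|(1-P)F_nP\|_2^2$. ∎

We record two computations. First, let $\kappa=1-\rho>0$. Substituting $z=1-\kappa x$ shows that $v=\sqrt\kappa\,\tilde v$ has, under $\nu$, the density

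$$\frac1\kappa\int_\rho^{(1+v^2)^{-1/2}}\frac{z\,dz}{\pi\sqrt{1-z^2(1+v^2)}}=\frac{\sqrt{1-\rho^2(1+v^2)}}{\kappa\pi(1+v^2)}\qquad\text{on }\rho^2(1+v^2)\le1 .$$

In terms of $\lambda$, this says that $\nu=\omega_\rho\,d\lambda/(2\pi\kappa)$.

Second, let $\ell=\kappa^{-1}\log(1+\kappa\tilde v^2)$, read as $\tilde v^2$ when $\kappa=0$. The identity $\int_0^1\log(1+a\cos^2\pi x')\,dx'=2\log\{(1+\sqrt{1+a})/2\}$ gives

$$\bar\ell(\kappa):=\int\ell\,d\nu_\kappa=\frac2{\kappa^2}\int_0^\kappa\log\frac{1-t/2}{1-t}\,dt=\sum_{j\ge1}\frac{2(1-2^{-j})}{j(j+1)}\kappa^{j-1}.$$

This function is increasing and convex, with $\bar\ell(0)=1/2$ and $\bar\ell(1)=\log4$. Therefore

$$0.5\le\bar\ell(\kappa)\le0.5+0.89\kappa. \tag{B.4}$$

## C Consistency and Curvature

In this section we assume (A1)–(A3), with $p=q=0$ if $\rho=1$. Only two moments of the errors are used. Put

$$\alpha_0=n-d_0,\qquad \kappa_n=N/\alpha_0\to\kappa=1-\rho,\qquad \ell_n=\kappa_n^{-1}\log(1+v^2).$$

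We replace $d$ by $s=\kappa_n(d-d_0)$ and write $\vartheta=(s,\beta)$. With $W_0=W_{\vartheta_0}$ and $A=A^{W_0}$, let

$$h_\vartheta=W_\vartheta/W_0=e^{s\ell_n}g_\beta/g_{\beta_0},\qquad G_n=\nabla\log h_\vartheta|_{\vartheta_0},\qquad\bar G_n=\int G_n\,d\mu^{W_0}.$$

As functions of $\tilde v$, these converge locally uniformly. Inside an integral with respect to $\nu$, they stand for their limits.

Let $\xi_k=U(\hat R_k)/\tau_0$ for $k<N$, where $\hat R_k$ is taken with respect to $W_0$. The vector $\xi$ is the image of $(\varepsilon_t)$ under a linear map with orthonormal rows. Up to an additive term free of $\vartheta$, the function $-2l_{\bar d}(\vartheta)/N$ equals

$$\Lambda_n=D_n+\log Q_n,\qquad D_n=N^{-1}\log\det A(h_\vartheta),\qquad Q_n=N^{-1}\xi'A(h_\vartheta)^{-1}\xi .$$

For deterministic symmetric matrices $X$,

$$\mathbb E|\xi'X\xi|\le N\|X\|_1,\qquad\text{and}\qquad\|X\|_2=O(1)\ \Longrightarrow\ \xi'X\xi-\operatorname{tr}X=o_P(N). \tag{C.1}$$

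The first claim follows by diagonalizing $X$. For the second, write $\xi'X\xi=\varepsilon'\tilde X\varepsilon$, where $\tilde X$ has the same Schatten norms as $X$. The off-diagonal part has variance $O(N)$. On the diagonal, both $\sum|\tilde X_{jj}|$ and $\sum\tilde X_{jj}^2$ are $O(N)$. It then suffices to split $\varepsilon_t^2-1$ into a bounded centered variable and one that is small in $L^1$. In particular, $\Lambda_n(\vartheta_0)\to0$ in probability.

Define

$$\Lambda(\vartheta)=\int\log h_\vartheta\,d\nu+\log\int h_\vartheta^{-1}d\nu,\qquad\Sigma=\operatorname{Cov}_\nu(G_n).$$

By Jensen's inequality, $\Lambda\ge0$, with equality only if $h_\vartheta$ is constant on the support of $\nu$. That support is an interval, so by analyticity $h_\vartheta$ is then constant everywhere. Letting $\tilde v\to\infty$ gives $s=0$. Then $\theta\phi_0=\phi\theta_0$, and (A1) gives $\beta=\beta_0$. The same argument, applied to a linear combination of the components of $G_n$, shows that $\Sigma$ is positive definite.

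**Proposition C.1.** *With probability tending to one, $\Lambda_n$ has a unique minimizer $\hat\vartheta$. It satisfies $\hat\vartheta-\vartheta_0\to0$ and $\nabla^2\Lambda_n(\hat\vartheta)\to\Sigma$ in probability, and*

$$\{\Sigma+o_P(1)\}(\hat\vartheta-\vartheta_0)=N^{-1}\xi'A(G_n-\bar G_n)\xi . \tag{C.2}$$

*Proof.* **Step 1: distant values of $d$.** We show that, with probability tending to one, every admissible $\vartheta$ satisfies

$$\Lambda_n(\vartheta)\ge\tfrac15N|\log(\alpha/\alpha_0)|-C. \tag{C.3}$$

Let $\bar L_\alpha=\int\log(1+v^2)\,d\mu^{w_\alpha}$. This is the derivative in $\alpha$ of $-N^{-1}\log\det H$ for the weight $w_\alpha$. Since $g_\beta$ is bounded above and below,

$$D_n\ge\int_\alpha^{\alpha_0}\bar L_{\alpha'}\,d\alpha'-C .$$

Let $\mathcal V\subset\mathcal P_{N-1}$ be a deterministic subspace of dimension at least $cN$. Let $Y$ be the projection of $\sum\xi_k\hat R_k$ onto $\mathcal V$ in $L^2(W_0)$. By (C.1), $\int Y^2W_0\ge cN/2$ with probability tending to one. By Cauchy–Schwarz, $NQ_n\ge(\int Y^2W_0)^2/\int Y^2W_\vartheta$. Hence, simultaneously for all $\vartheta$,

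$$\Lambda_n(\vartheta)\ge\int_\alpha^{\alpha_0}\{\bar L_{\alpha'}-L_{\alpha'}(Y)\}\,d\alpha'-C. \tag{C.4}$$

Write $t=N/\alpha'$. We apply Lemma B.2(a) along arbitrary sequences $\alpha'$, together with (B.4). Fatou's lemma gives $\bar L_{\alpha'}/t\ge0.5-o(1)$ uniformly over $\alpha'>N-1/2$. Lemma B.1(c) supplies uniform integrability and gives $\bar L_{\alpha'}/t\le0.5+0.89t+o(1)$ uniformly over $\alpha'\ge\alpha_0$.

For $\alpha<\alpha_0$, take $\mathcal V=\mathcal P_r$ with $r=\lceil N/100\rceil$. Lemma B.1(a) gives $L_{\alpha'}(Y)\le0.03t$ for large $N$. So $\bar L_{\alpha'}-L_{\alpha'}(Y)\ge t/5$.

For $\alpha>\alpha_0$, take the space in Lemma B.1(b) with $r=\lfloor N/1000\rfloor$ and $J=N-2-r$. For large $N$,

$$L_{\alpha'}(Y)/t\ge-t^{-1}\log(1-0.95t)\ge0.95+0.45t+0.28t^2 .$$

Since $0.45-0.44t+0.28t^2>1/4$ for all $t$, we obtain $L_{\alpha'}(Y)-\bar L_{\alpha'}\ge t/5$.

In both cases (C.4) yields (C.3). Because $s=N(1-\alpha/\alpha_0)$, there is a constant $S$ such that $\inf_{|s|>S}\Lambda_n\ge1$ with probability tending to one.

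**Step 2: bounded values of $s$.** Fix $\vartheta^*=(s^*,\beta^*)\neq\vartheta_0$ and $\eta>0$. For all $\vartheta$ in a neighborhood of $\vartheta^*$ that does not depend on $n$,

$$h_\vartheta\le\bar h:=\max\{e^\eta h_{(s^*+\eta,\beta^*)},\ \eta\}.$$

The weight $W_0\bar h$ is $w_{\bar\alpha}$ times a function bounded above and below, where $\bar\alpha=\alpha_0\{1-(s^*+\eta)_+/N\}$. Choose a fixed integer $j>(s^*+\eta)_+$. Then $\bar\alpha>N-j-1/2$, so Lemma B.2 applies to this weight in dimension $N-j$.

We restrict the variational formula $NQ_n=\max_y\{2\xi'y-y'A(h_\vartheta)y\}$ to the first $N-j$ coordinates. Marking that restriction by a subscript $-$, we get

$$Q_n(\vartheta)\ge N^{-1}\xi_-'A_-(\bar h)^{-1}\xi_-$$

for all admissible $\vartheta$ in the neighborhood. The inverse has operator norm at most $1/\eta$. By (C.1), (B.2) and Lemma B.2(a), the right side converges in probability to $\int\bar h^{-1}d\nu$. As $\eta\downarrow0$, this integral increases to $\int h_{\vartheta^*}^{-1}d\nu$.

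Also, by (B.1), $D_n\ge\int\log h_\vartheta\,d\mu^{W_0}$. This lower bound converges locally uniformly to $\int\log h_\vartheta\,d\nu$, by Lemmas B.1(c) and B.2(a).

Since $\Lambda(\vartheta^*)>0$, it follows that $\Lambda_n$ exceeds a positive constant on a small enough neighborhood of $\vartheta^*$, with probability tending to one. By compactness and Step 1, the same is true outside any fixed ball around $\vartheta_0$.

**Step 3: a neighborhood of $\vartheta_0$.** On a sufficiently small closed ball $\mathcal U$ around $\vartheta_0$, we have $\alpha\ge N-1/2+\delta/2$. By Lemma B.1(c) and (B.3),

$$\sup_{n}\ \sup_{\vartheta\in\mathcal U}\int e^{c\ell_n}d\mu^{W_\vartheta}<\infty. \tag{C.5}$$

Shrink $\mathcal U$ so that $|s|\le c/4$ on it, and let $V=A(h_\vartheta)$. For a multi-index $j$, we have $|\partial^jh_\vartheta/h_\vartheta|\le C_j(1+\ell_n)^{|j|}$, and also $h_\vartheta^{-2}\le Ce^{c\ell_n/2}$. By (B.1), (B.2) and (C.5), the norm $\|V^{-1}\|_2$ is bounded uniformly on $\mathcal U$. So is $\|V^{-1/2}(\partial^jV)V^{-1/2}\|_r$, for each $j$ and each finite $r$.

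Every derivative of $V^{-1}$ is a finite sum of products $\pm V^{-1/2}X_1\cdots X_kV^{-1/2}$, where each $X_i$ has the form $V^{-1/2}(\partial^jV)V^{-1/2}$. Hölder's inequality for Schatten norms and (C.1) give

$$\sup_{\mathcal U}\mathbb E|\partial^jQ_n|\le C_j,\qquad\text{and likewise}\qquad\sup_{\mathcal U}|\partial^jD_n|\le C_j .$$

By Sobolev embedding, $Q_n$ is bounded in probability in $C^3(\mathcal U)$.

At each point of $\mathcal U$, (C.1), (B.2), (C.5) and Lemma B.2(a) give

$$Q_n=\int h_\vartheta^{-1}d\mu^{W_\vartheta}+o_P(1)\to\int h_\vartheta^{-1}d\nu,\qquad\nabla D_n=\int\nabla\log h_\vartheta\,d\mu^{W_\vartheta}\to\int\nabla\log h_\vartheta\,d\nu .$$

Also $D_n(\vartheta_0)=0$. By the Arzelà–Ascoli theorem, $\Lambda_n\to\Lambda$ in $C^2(\mathcal U)$ in probability.

Since $\nabla^2\Lambda(\vartheta_0)=\Sigma\succ0$, the function $\Lambda_n$ is strictly convex on a smaller ball with probability tending to one. Together with Step 2, this gives existence, uniqueness and consistency. Finally,

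$$\nabla\Lambda_n(\vartheta_0)=-\xi'A(G_n-\bar G_n)\xi/|\xi|^2,$$

and a Taylor expansion gives (C.2). ∎

## D Limit Distributions

Identify $\varepsilon_{n-j}$ with $e_j=\zeta^j\in L^2(d\lambda/2\pi)$, and let $\mathcal C_k=\operatorname{span}(e_0,\dots,e_{k-1})$. Let $\psi_0$ be the true transfer function of the $m$-th differences.

Multiplication by a suitable constant times $\psi_0(1-\zeta)^{N-1}$ is a unitary map from $L^2(W_0)$ onto $L^2(d\lambda/2\pi)$. It commutes with multiplication operators. It carries $P$ to the projection onto $\psi_0\mathcal C_N$, which we also call $P$. By the computation in Section A, $\xi'A(F)\xi=\varepsilon'PFP\varepsilon$ for every even function $F$.

Fix a linear combination $F$ of the components of $G_n$, and put

$$M=P(F-\bar F)P,\qquad\bar F=\int F\,d\mu^{W_0}.$$

By (B.1), (C.5) and Lemma B.2(b),

$$\operatorname{tr}M=0,\qquad\operatorname{tr}M^4=O(N),\qquad N^{-1}\operatorname{tr}M^2\to\operatorname{Var}_\nu F. \tag{D.1}$$

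When $\rho<1$, we return from $s$ to $d$ and take $F=a'G$, with $G$ as in (4). Then $\kappa\Sigma$ becomes $2\mathcal I_\rho$, and $n^{-1}\operatorname{tr}M^2\to2a'\mathcal I_\rho a$.

For non-Gaussian errors we also need the diagonal of $M$ in the basis $(e_j)$.

**Lemma D.1.**

(a) *If $\rho=1$, then $\sum_jM_{jj}^2=o(N)$.*

(b) *If $\rho<1$, then $\sum_j\{M_{jj}-a'\varphi(j/n)\}^2=o(n)$, where $\varphi=0$ outside $(0,1)$.*

(c) *If $\rho=0$, then $\|M-\Pi_nF\Pi_n\|_2\to0$, where $\Pi_k$ is the projection onto $\mathcal C_k$.*

(d) *If $\rho=0$, then $\sum_j|M_{jj}|\le C(m+\log n)\log n$.*

*Proof.* The $\ell^2$ norm of a diagonal is at most the Hilbert–Schmidt norm. In (a) and (b) we may therefore change $M$ by terms that are small in $\|\cdot\|_2$.

(a) By Lemma B.2(b), we may replace $M$ by $F_1P$, where $F_1$ is continuous and compactly supported in $\tilde v$. Its support has length $O(\sqrt{\kappa_n})$ in $\lambda$. Hence

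$$\sum_j|(F_1P)_{jj}|^2\le\sum_j\|Pe_j\|^2\int F_1^2\,\frac{d\lambda}{2\pi}=O(N\sqrt{\kappa_n}).$$

(b) Let $m'=\lceil m-d_0\rceil\geq0$, and let $P^\circ$ be the projection onto $(1-\zeta)^{m'}\mathcal C_N$. We first show that

$$\|P-P^\circ\|_2\to0. \tag{D.2}$$

The function $\chi=(1-\zeta)^{m'}/\psi_0$ is bounded, and $(1-P^\circ)\chi P=0$. For continuous $F_1$ with compact support in $v$, this gives

$$(1-P^\circ)F_1P=(1-P^\circ)\chi(1-P)(F_1/\chi)P .$$

The right side tends to zero in $\|\cdot\|_2$ by Lemma B.2(b), applied along subsequences on which $m'-m+d_0$ converges. Letting $F_1\uparrow1$ and using tightness gives $\|(1-P^\circ)P\|_2\to0$. The two projections have equal rank, so (D.2) follows.

Put $n'=N+m'=n+O(1)$. Within $\mathcal C_{n'}$, the range of $P^\circ$ is the orthogonal complement of the sequences $(j^k)_{j<n'}$ with $k<m'$. Let $\mathcal D$ be the tridiagonal matrix of the quadratic form

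$$\sum_{j=1}^{n'-1}j(n'-j)|c_j-c_{j-1}|^2 .$$

It maps $(j^k)$ to $k(k+1)(j^k)$ plus a polynomial of lower degree. So its eigenvalues are $k(k+1)$ for $k<n'$, and $P^\circ=\mathbb 1\{\mathcal D\ge m'(m'+1)\}$.

For a fixed polynomial $\Phi$, the matrix $\Phi(\mathcal D/n'^2)$ is banded. Apart from boundedly many rows, its $(j,j+k)$ entry is within $O(1/n)$ of the $k$-th Fourier coefficient of $\Phi(4t(1-t)\sin^2(\lambda/2))$ at $t=j/n$. Hence, for a trigonometric polynomial $F_1$,

$$\{F_1\Phi(\mathcal D/n'^2)\}_{jj}=\int F_1\,\Phi\big(4t(1-t)\sin^2(\lambda/2)\big)\frac{d\lambda}{2\pi}+O(1/n).$$

Now choose $\Phi$ so that $\int_0^1|\Phi(x^2)-\mathbb 1\{x\ge\rho\}|^2dx$ is small. This controls the error on both sides. On the left, the square roots of the eigenvalues of $\mathcal D/n'^2$ equidistribute on $(0,1)$. On the right, $2\sqrt{t(1-t)}\sin(\lambda/2)$ is uniform on $(0,1)$ under $dt\,d\lambda/2\pi$, since it exceeds $x$ with probability $\int\omega_x\,d\lambda/2\pi=1-x$.

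Finally, choose $F_1$ close to $F-a'\bar G_\rho$ in $L^2(d\lambda)$, and hence in $L^2(\nu)$. By Lemma B.2(b) and (D.2), $M$ is close to $F_1P^\circ$ in $\|\cdot\|_2$. This proves (b).

(c) Here $P^\circ-\Pi_n$ has rank $o(n)$, so $\|P-\Pi_n\|_2\to0$ by (D.2). Also $\bar F\to0$. Approximating $F$ by bounded functions in $L^2(d\lambda)$ gives the claim.

(d) Write $m-d_0=a_*+j_*$, where $j_*\ge0$ is an integer and $a_*\in[\delta-1/2,\delta+1/2)$. Put

$$n_*=N+j_*,\qquad\psi_*=(1-\zeta)^{a_*}\theta_0/\phi_0,\qquad\Pi=\Pi_{n_*}.$$

Let $P_*$ be the projection onto $\psi_*\mathcal C_{n_*}$. Then $P\le P_*$, and their ranks differ by $j_*$.

On $\mathcal C_{n_*}$ we have $\Pi P_*\Pi=\Psi T^{-1}\Psi'$. Here $\Psi$ is unit lower triangular and $T$ is the Toeplitz matrix of $|\psi_*|^2$. Applying $1-x\le-\log x$ to the eigenvalues gives $\operatorname{tr}\Pi(1-P_*)\le\log\det T$.

The determinant is the product over $k<n_*$ of the prediction error variances based on $k$ past values. For $\psi_*=(1-\zeta)^{a_*}$ these equal

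$$\frac{k!\,\Gamma(k+1+2a_*)}{\Gamma(k+1+a_*)^2}\le1+\frac C{k+1}.$$

This is Hosking's (1981) formula, which extends analytically to all $a_*>-1/2$. The bound persists with the ARMA factor: multiply the prediction filter of order $\lceil k/2\rceil$ by the Taylor polynomial of $\phi_0/\theta_0$ of degree $\lfloor k/2\rfloor$, whose error is exponentially small. So $\log\det T\le C\log n$, and

$$\operatorname{tr}(1-\Pi)P\le\Delta:=\operatorname{tr}\Pi(1-P)\le C(m+\log n).$$

Let $F_K$ be $F$ with its logarithmic term truncated at height $K=C\log n$. If $C$ is large, then (C.5) gives $\operatorname{tr}|P(F-F_K)P|=O(1)$, and $\int F_K\,d\lambda=O(1/n)$. The supremum and total variation of $F_K$ are $O(K)$, so its $k$-th Fourier coefficient is $O(K/|k|)$. Therefore, in Hilbert–Schmidt norm,

$$\|(1-P)F_K\Pi\|_{HS}\le\|(1-\Pi)F_K\Pi\|_{HS}+CK\|(1-P)\Pi\|_{HS}\le CK(\sqrt{\log n}+\sqrt\Delta).$$

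For $0\le j<n_*$, put $r_j=(1-P)e_j$, so that $\sum\|r_j\|^2=\Delta$. Then

$$(PF_KP)_{jj}=\int F_K\frac{d\lambda}{2\pi}-2\langle(1-P)F_Ke_j,r_j\rangle+\langle F_Kr_j,r_j\rangle .$$

For all other $j$, we have $|(PF_KP)_{jj}|\le CK\|Pe_j\|^2$. Summing and using Cauchy–Schwarz gives $\sum_j|(PFP)_{jj}|\le CK(\Delta+\log n)$. The centering adds at most $N|\bar F|=|\operatorname{tr}PFP|$, which satisfies the same bound. ∎

**Lemma D.2.** *Let $M$ be a sequence of real symmetric matrices with $\operatorname{tr}M^2+\operatorname{tr}M^4=O(N)$. Suppose that either $\mathbb E\varepsilon_t^4<\infty$, or $M$ has zero diagonal. If*

$$N^{-1}\Big(2\operatorname{tr}M^2+k_4\sum_jM_{jj}^2\Big)\to\varsigma^2,$$

*with the second term omitted in the latter case, then $N^{-1/2}(\varepsilon'M\varepsilon-\operatorname{tr}M)\Rightarrow\mathcal N(0,\varsigma^2)$.*

*Proof.* Replacing the errors by standardized truncations changes the normalized form by a term of uniformly small variance. So we may assume that they are bounded.

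Let $M_-$ be the strictly lower triangular part of $M$. Triangular truncation is bounded in the Schatten 4-norm (Macaev's theorem; Gohberg and Krein, 1970). Hence $\operatorname{tr}(M_-'M_-)^2=O(N)$ and $\|M_-\|_{op}^2=O(\sqrt N)$.

The centered form is the sum of the martingale differences $M_{jj}(\varepsilon_j^2-1)+2\varepsilon_j(M_-\varepsilon)_j$. Their conditional variances sum to

$$(k_4+2)\sum_jM_{jj}^2+4\,\mathbb E\varepsilon_t^3\sum_jM_{jj}(M_-\varepsilon)_j+4|M_-\varepsilon|^2 .$$

This sum has mean $2\operatorname{tr}M^2+k_4\sum M_{jj}^2$ and variance $O(N^{3/2})$. The fourth moments of the differences sum to at most $C\sum_j\{(M^2)_{jj}\}^2\le C\operatorname{tr}M^4=O(N)$. The martingale central limit theorem applies. ∎

*Proof of Theorem 2.2.* Existence, uniqueness, consistency and convergence of the Hessian follow from Proposition C.1. In the original parameters, (C.2) reads

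$$\{2\mathcal I_\rho+o_P(1)\}\sqrt n(\hat\vartheta-\vartheta_0)=n^{-1/2}\varepsilon'P(G-\bar G_n)P\varepsilon, \tag{D.3}$$

where $\bar G_n$ now denotes the $\mu^{W_0}$-mean of $G$.

(a) By (D.1) and Lemmas D.1(b) and D.2, the right side of (D.3) converges in law to $\mathcal N(0,4\mathcal I_\rho+k_4\mathcal J_\rho)$.

(b) The diagonal part $\sum M_{jj}(\varepsilon_j^2-1)$ is $o_P(\sqrt n)$. With four moments, this holds in $L^2$ by Lemma D.1(b), since $\varphi=0$. When $m=o(\sqrt n/\log n)$, it holds in $L^1$ by Lemma D.1(d).

By Lemma D.1(c), the off-diagonal part differs from $\varepsilon'\Pi_nF\Pi_n\varepsilon$ by $o(\sqrt n)$ in $L^2$. The matrix $\Pi_nF\Pi_n$ has zero diagonal, so Lemma D.2 gives (6).

(c) Take $F$ to be the first component of $G$. It is smallest at $\lambda=\pi$. The set in the definition of $\varphi(t)$ shrinks to $\{\pi\}$ as $4t(1-t)\downarrow\rho^2$, so the first component of $\varphi$ is negative on an interval. By Lemma D.1(b), at least $cn$ indices satisfy $|M_{jj}|\ge c$.

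For independent variables $X_j$ with symmetrizations $\tilde X_j$, the inequality of Esseen (1968) states that

$$\sup_xP\Big(\Big|\sum X_j-x\Big|\le r\Big)\le Cr\Big\{\sum\mathbb E\min(\tilde X_j^2,r^2)\Big\}^{-1/2}.$$

Take $X_j=M_{jj}\varepsilon_j^2$ and $r=K\sqrt n$ for any fixed $K$. Since $\varepsilon_t^2$ has infinite variance, the right side tends to zero. The off-diagonal part of the form is $O_P(\sqrt n)$. So the right side of (D.3) diverges in probability. ∎

*Proof of Theorem 2.3.* (a) Here $\kappa=0$ and $\Sigma=\operatorname{Var}_\nu(\tilde v^2)=1/2-1/4=1/4$. By (C.2), (D.1) and Lemmas D.1(a) and D.2, we have $\sqrt N\hat s\Rightarrow\mathcal N(0,2/\Sigma)=\mathcal N(0,8)$. The claim follows because $\hat s=\kappa_n(\hat d-d_0)$ and $\kappa_n\sim N/n$.

(b) The parameters $(d_0,\sigma)$ and $(d_0+1,2\sigma)$ give the same $\tau$. The vector $\xi$ has covariance $I$ under the first and $A(1+v^2)$ under the second. By Lemma B.1(a), the eigenvalues of $A(1+v^2)$ lie in $[1,1+CN/n]$.

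The Kullback–Leibler divergence between the two laws is therefore at most $CN^3/n^2$. It stays bounded along a subsequence, and along that subsequence the total variation distance stays away from $1$. No estimator can then be consistent at both parameter values. ∎

## E Unknown Mean of the Differences

Suppose that $\mu_t$ has degree $m$, so that the $m$-th differences have an unknown constant mean. This mean shifts $u_{N-1}$ and no other coordinate of $u$. Profiling it out deletes the term $U(R_{N-1})^2$ from (2). Thus $D_n$ is unchanged, while $Q_n$ is computed in dimension $N-1$.

Steps 1 and 2 of Proposition C.1 bounded $Q_n$ using only polynomials in $\mathcal P_{N-1}$, so they apply as they stand. Step 3 treats $D_n$ and $Q_n$ separately, and its limits are the same in dimensions $N$ and $N-1$.

The gradient at $\vartheta_0$ differs from the gradient for order $m+1$ by

$$N^{-1}\Big(\int G_n\hat R_{N-1}^2W_0-\bar G_n^{-}\Big),$$

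where $\bar G_n^-$ is $\bar G_n$ computed in dimension $N-1$. By (C.5), $\int e^{c\ell_n}\hat R_{N-1}^2W_0\le CN$. Jensen's inequality then shows that the difference is $O(N^{-1}\log N)=o(N^{-1/2})$. Hence Theorems 2.2 and 2.3(a) also hold when the mean is profiled out.
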